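\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\cH{\mathcal H}
\newcommand\IC{\operatorname{IC}}
\newcommand\IH{\operatorname{IH}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\can{\mathrm{can}}

\begin{document}

\title[A maximum principle for quiver moduli]{A maximum principle for the intersection cohomology of quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for a fixed acyclic quiver and dimension vector, all primitive intersection Betti numbers of the moduli space of semistable representations are largest next to the canonical stability parameter. For indivisible dimension vectors we determine the cases of equality. Both results come from a smallness theorem for the walls crossed by a generic attractor flow line.
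\end{abstract}
\maketitle

\section{Introduction}

Moduli spaces of quiver representations depend on a stability parameter \cite{King}. They include the quotients of configurations of weighted points in projective space and the toric varieties of transportation polytopes. When the parameter moves, the moduli space undergoes birational modifications and its cohomology changes.

We consider the problem of finding the parameters for which this cohomology is largest. For transportation polytopes, the total Betti number is the number of vertices, and the problem goes back to Klee--Witzgall \cite{KW} and Bolker \cite{Bolker}. In that case the maximum is attained next to the central polytope \cite[Chapter 6]{YKK}. For a general quiver, the natural candidate is the canonical stability parameter. It appears in the construction of Fano quiver moduli \cite{FRS}, and in physics as the opposite of the attractor point \cite{BMP}.

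The main result of this paper is that this candidate is correct for every acyclic quiver and every dimension vector, in each degree separately, and even for the primitive part of the cohomology. The reason is geometric: at a wall met by a generic attractor flow line, one of the two adjacent moduli spaces has the same intersection cohomology as the moduli space on the wall.

\subsection{Background}

Let $Q$ be a finite quiver with vertex set $Q_0$ and $a_{uv}$ arrows from $u$ to $v$. We work over $\C$. On $N=\Z^{Q_0}$ we have the forms
\[
\chi(\alpha,\beta)=\sum_u\alpha_u\beta_u-\sum_{u,v}a_{uv}\alpha_u\beta_v\,,
\qquad
\langle\alpha,\beta\rangle=\chi(\beta,\alpha)-\chi(\alpha,\beta)\,.
\]
Recall that $\chi(\dim A,\dim B)=\dim\Hom(A,B)-\dim\Ext^1(A,B)$. We write $|\alpha|=\sum_u\alpha_u$.

We fix a non-zero dimension vector $\gamma$ and set $d=1-\chi(\gamma,\gamma)$. Let $D$ be the finite set of non-zero $\alpha\in N$ with $0\leq\alpha_u\leq\gamma_u$ for all $u$. A \emph{stability parameter} is an element of $\gamma^\perp=\{\theta\in\Hom(N,\R)\mid\theta(\gamma)=0\}$. A representation $E$ with $\theta(\dim E)=0$ is \emph{$\theta$-semistable} if $\theta(\dim F)\leq0$ for all subrepresentations $0\neq F\subsetneq E$, and \emph{$\theta$-stable} if $E\neq0$ and these inequalities are strict.

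Let $M^\theta$ be the moduli space of $\theta$-semistable representations of dimension $\gamma$. If there is a $\theta$-stable representation of dimension $\gamma$, then $M^\theta$ has dimension $d$, and we set
\[
\cH^\theta=\IH^*(M^\theta,\Q)\,,\qquad
I^\theta(y)=\sum_k\dim\IH^k(M^\theta,\Q)\,y^{k-d}\,.
\]
Otherwise we set $\cH^\theta=0$ and $I^\theta=0$.

A parameter $\theta$ is \emph{generic} if $\theta(\alpha)\neq0$ for all $\alpha\in D\setminus\R\gamma$. The connected components of the set of generic parameters are the \emph{chambers}. The \emph{canonical parameter} is
\[
\kappa=\langle-,\gamma\rangle\in\gamma^\perp\,,
\]
and $-\kappa$ is the attractor point. The parameter $\kappa$ need not be generic. We call a chamber \emph{canonical} if its closure contains $\kappa$.

\subsection{Main result: the maximum principle}

A Laurent polynomial is of \emph{Lefschetz type} if it is a sum, possibly empty, of polynomials
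\[
[n]=y^{n-1}+y^{n-3}+\dots+y^{1-n}\,,\qquad n\geq1\,.
\]
These are the characters of $SL_2$, so they are closed under products.

\begin{theorem}\label{thm_main}
Let $Q$ be a quiver and $\gamma$ a dimension vector.
\begin{itemize}
\item[(i)] Up to isomorphism, the graded mixed Hodge structure $\cH^\theta$ is the same in all canonical chambers. Denote it by $\cH^\can$, and the corresponding polynomial by $I^\can$.
\item[(ii)] For every $\theta\in\gamma^\perp$, generic or not, $\cH^\theta$ is a direct summand of $\cH^\can$.
\item[(iii)] If $Q$ is acyclic, then $I^\can-I^\theta$ is of Lefschetz type for every $\theta\in\gamma^\perp$.
\end{itemize}
\end{theorem}

Thus, for $Q$ acyclic and among the parameters admitting a stable representation, the numbers $\dim\IH^k-\dim\IH^{k-2}$ for $k\leq d$ are all maximal in the canonical chambers. The maximum can also be attained elsewhere.

\begin{theorem}\label{thm_equality}
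Let $Q$ be acyclic, $\gamma$ indivisible, and $\theta$ generic with $M^\theta\neq\emptyset$. Then $I^\theta(1)=I^\can(1)$ if and only if every $\theta$-stable representation of dimension $\gamma$ is $\kappa$-semistable.
\end{theorem}

For example, take $n$ vertices of dimension $1$, each with one arrow to a central vertex of dimension $r$. The spaces $M^\theta$ are the GIT quotients of $(\PP^{r-1})^n$ by $PGL_r$, and $\kappa$ corresponds to equal weights. It is generic when $\gcd(n,r)=1$. In that case, the quotient with equal weights has the largest primitive Betti numbers among all the quotients with a stable point. In \S\ref{sec_polytopes} we obtain the analogous statement for all face numbers of flow polytopes.

\subsection{Structure of the proof}

We move a generic parameter $\theta$ along the half-line $\theta+t\kappa$, $t\geq0$. This is the attractor flow run backwards, and it ends in a canonical chamber. After a small perturbation of $\theta$, the dimension vectors involved in each wall-crossing lie in a plane.

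At such a wall $\theta_0$ there are projective morphisms
\[
M^{\theta_0-\epsilon\kappa}\longrightarrow M^{\theta_0}\longleftarrow M^{\theta_0+\epsilon\kappa}\,.
\]
We bound the dimensions of the fibres of the first one using Jordan--H\"older filtrations. The asymmetry of $\chi$ contributes a term $\sum_{i<j}\langle\alpha_i,\alpha_j\rangle$ to the bound. Because the $\alpha_i$ lie in a plane, this term is proportional to the signed area of a polygon, and semistability fixes its sign. It follows that the first morphism preserves intersection cohomology (Theorem \ref{thm_small}). By the decomposition theorem, the second one can only add to it.

\subsection{Related work}

\subsubsection{Attractor flows}
Following straight lines in the direction of the attractor point is a method of Kontsevich--Soibelman \cite{KS} and Alexandrov--Pioline \cite{AP}. Arg\"uz--Bousseau \cite{AB} combine it with generic perturbations, so that only the simplest wall-crossings occur. We use an elementary form of this technique in Lemma \ref{lem_flow}.

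\subsubsection{Small resolutions}
The dimension count of \S\ref{sec_small} and the use of framed moduli follow Meinhardt--Reineke \cite{MR}. Reineke \cite{Reineke} used this count to construct small resolutions. Both papers assume that $\langle-,-\rangle$ vanishes on the dimension vectors involved. This fails at every wall crossed by the flow, and Lemma \ref{lem_area} replaces that assumption.

\subsubsection{Positivity of wall-crossing}
For acyclic $Q$ and generic $\theta$, the polynomial $I^\theta$ is a Donaldson--Thomas invariant up to sign \cite{MR}. The coefficientwise inequality $I^\theta\leq I^\can$ can then also be extracted from the positivity theorem of Davison--Mandel \cite{DM}. That theorem does not control primitive Betti numbers. The corresponding Lefschetz property of scattering diagrams is proposed in \cite{DM}; see also \cite{Davison}. Our proofs do not use the wall-crossing formula.

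\subsection{Plan of the paper}
In \S\ref{sec_walls} we choose the paths in $\gamma^\perp$ and prove the area inequality. The smallness theorem is proved in \S\ref{sec_small}, and Theorems \ref{thm_main} and \ref{thm_equality} in \S\ref{sec_max}. Finally, \S\ref{sec_polytopes} treats flow polytopes.

\section{Walls and flows}\label{sec_walls}

In \S\ref{sec_planar} we define the class of walls that we need. We show in \S\ref{sec_paths} that all other walls can be avoided.

\subsection{Planar walls}\label{sec_planar}

For $\theta\in\gamma^\perp$, let $D_\theta=\{\alpha\in D\mid\theta(\alpha)=0\}$. This set contains $\gamma$.

\begin{definition}
Let $\theta_0,\theta\in\gamma^\perp$.
\begin{itemize}
\item[(i)] $\theta_0$ is \emph{planar} if $D_{\theta_0}$ spans a space of dimension at most $2$.
\item[(ii)] $\theta$ \emph{refines} $\theta_0$ if $\theta(\alpha)\theta_0(\alpha)>0$ for all $\alpha\in D\setminus D_{\theta_0}$.
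\item[(iii)] $\theta$ is \emph{on the attractor side} of $\theta_0$ if it is generic, refines $\theta_0$, and satisfies $\theta(\alpha)\kappa(\alpha)\leq0$ for all $\alpha\in D_{\theta_0}$.
\end{itemize}
\end{definition}

If $\theta_0$ is planar and $\alpha,\beta$ lie in the span of $D_{\theta_0}$, then
\begin{equation}\label{eq_plane}
|\gamma|\,\langle\alpha,\beta\rangle=\kappa(\alpha)|\beta|-|\alpha|\kappa(\beta)\,.
\end{equation}
Indeed, both sides are skew-symmetric forms on a space of dimension at most $2$, and they agree for $\beta=\gamma$.

\begin{lemma}\label{lem_area}
Let $\theta_0$ be planar, and let $\alpha_1,\dots,\alpha_\ell\in D_{\theta_0}$ have sum $\gamma$. Set $\sigma_j=\alpha_1+\dots+\alpha_j$. If $\kappa(\sigma_j)\geq0$ for all $j$, then $\sum_{i<j}\langle\alpha_i,\alpha_j\rangle\geq0$.
\end{lemma}

\begin{proof}
With $\sigma_0=0$, the sum equals $\sum_{j=1}^\ell\langle\sigma_{j-1},\sigma_j\rangle$. As $\kappa(\sigma_0)=\kappa(\sigma_\ell)=0$, equation \eqref{eq_plane} gives
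\[
|\gamma|\sum_{j=1}^\ell\langle\sigma_{j-1},\sigma_j\rangle
=\sum_{j=1}^{\ell-1}\kappa(\sigma_j)\big(|\sigma_{j+1}|-|\sigma_{j-1}|\big)\geq0\,.\qedhere
\]
\end{proof}

\subsection{Generic paths}\label{sec_paths}

\begin{lemma}\label{lem_flow}
Every chamber contains a point $\theta$ such that the parameters $\theta+t\kappa$, $t\geq0$, have the following properties.
\begin{itemize}
\item[(i)] All but finitely many are generic, and for large $t$ they lie in a canonical chamber.
\item[(ii)] If $\theta_0=\theta+t_0\kappa$ is not generic, then it is planar and $\kappa$ has no zero on $D_{\theta_0}\setminus\R\gamma$. For small $\epsilon>0$, the parameter $\theta_0-\epsilon\kappa$ is on the attractor side of $\theta_0$, and $\theta_0+\epsilon\kappa$ refines $\theta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the finitely many vectors $\kappa(\beta)\alpha-\kappa(\alpha)\beta$ with $\alpha,\beta\in D$. Choose $\theta$ in the chamber so that it is non-zero on all of those which are not in $\R\gamma$.

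For $\alpha\in D\setminus\R\gamma$, the function $t\mapsto\theta(\alpha)+t\kappa(\alpha)$ is non-zero at $t=0$. So it vanishes at most once, and only if $\kappa(\alpha)\neq0$. As $(\theta+t\kappa)/t$ tends to $\kappa$, this proves (i).

If $\alpha,\beta\in D_{\theta_0}\setminus\R\gamma$, then $\theta$ vanishes on $\kappa(\beta)\alpha-\kappa(\alpha)\beta$. This vector is therefore in $\R\gamma$, and so $\beta\in\R\alpha+\R\gamma$. Hence $\theta_0$ is planar. The last assertion follows from $(\theta_0\pm\epsilon\kappa)(\alpha)=\pm\epsilon\kappa(\alpha)$ for $\alpha\in D_{\theta_0}$.
\end{proof}

\begin{lemma}\label{lem_canonical}
Any two canonical chambers are joined by a segment with finitely many non-generic points, such that each of these points $\theta_0$ is planar and $\kappa$ vanishes on $D_{\theta_0}$.
\end{lemma}

\begin{proof}
Fix $\theta$ in the first chamber. Choose $\theta'$ in the second so that it is non-zero on all the vectors $\theta(\beta)\alpha-\theta(\alpha)\beta$, $\alpha,\beta\in D$, which are not in $\R\gamma$. As in the previous proof, the segment $[\theta,\theta']$ has finitely many non-generic points, and they are planar. If $\alpha\in D$ and $\kappa(\alpha)\neq0$, then $\theta(\alpha)$ and $\theta'(\alpha)$ both have the sign of $\kappa(\alpha)$. So no point of the segment vanishes on $\alpha$.
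\end{proof}

\section{The smallness theorem}\label{sec_small}

We collect the results that we use in \S\ref{sec_facts}, and prove the smallness theorem in \S\ref{sec_small_proof}.

\subsection{Moduli spaces and intersection complexes}\label{sec_facts}

Let $R$ be the vector space of representations of $Q$ on the spaces $\C^{\gamma_u}$, and let $G=\prod_uGL_{\gamma_u}$. We have $\dim R-\dim G=d-1$. Facts (M1) and (M2) below follow from \cite{King}, and (M3) is from \cite{ER}.
\begin{itemize}
\item[(M1)] The $\theta$-semistable representations form an abelian category of finite length, whose simple objects are the stable ones. The space $M^\theta$ is the good quotient of the open set $R^{\theta\text{-ss}}\subset R$ by $G$. Two representations have the same image if and only if they have the same Jordan--H\"older factors. If non-empty, $M^\theta$ is irreducible, and it is projective for $Q$ acyclic. The stable locus is open, and smooth of dimension $d$ if non-empty.
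\item[(M2)] If $\theta$ refines $\theta_0$, then $\theta_0$-stable representations of dimension $\gamma$ are $\theta$-stable, and $\theta$-semistable ones are $\theta_0$-semistable. The induced morphism $M^\theta\to M^{\theta_0}$ is projective, and is an isomorphism over the $\theta_0$-stable locus.
\item[(M3)] There is an invariant open subset of $R^{\theta\text{-ss}}\times\bigoplus_u\C^{\gamma_u}$ on which $G$ acts freely, with smooth quotient $F$, such that $p\colon F\to M^\theta$ is projective. Over the stable locus, $p$ is a smooth fibration with fibre $\PP^{|\gamma|-1}$.
\end{itemize}

We normalize the intersection complex $\IC_X$ of an irreducible variety $X$ to be $\Q[\dim X]$ on the smooth locus. We use the decomposition theorem and the absolute and relative hard Lefschetz theorems for polarizable pure Hodge modules \cite{BBD,Saito}.

\begin{lemma}\label{lem_birational}
Let $f\colon X\to Y$ be a projective birational morphism of irreducible quasi-projective varieties. Then $\IH^*(Y)$ is a direct summand of $\IH^*(X)$. If $Y$ is projective, the Poincar\'e polynomial of the complement, multiplied by $y^{-\dim X}$, is of Lefschetz type.
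\end{lemma}

\begin{proof}
By the decomposition theorem and the relative hard Lefschetz theorem,
\[
Rf_*\IC_X\simeq\bigoplus_{i\geq0}\bigoplus_{k=0}^iP_i[i-2k]
\]
for polarizable pure Hodge modules $P_i$, up to Tate twists. Since $f$ is birational, $P_0=\IC_Y\oplus P_0'$. This gives the first claim. If $Y$ is projective, then $c(P)=\sum_k\dim H^k(Y,P)\,y^k$ is of Lefschetz type for every polarizable pure Hodge module $P$. The polynomial in the statement is $c(P_0')+\sum_{i\geq1}[i+1]\,c(P_i)$.
\end{proof}

\subsection{The attractor side of a planar wall}\label{sec_small_proof}

\begin{lemma}\label{lem_dimension}
Let $S_1,\dots,S_\ell$ be non-zero representations whose dimension vectors $\alpha_1,\dots,\alpha_\ell$ have sum $\gamma$. The set of $E\in R$ admitting a filtration $0=E_0\subset\dots\subset E_\ell=E$ with $E_i/E_{i-1}\simeq S_i$ is constructible, of dimension at most
\[
\dim G-\ell-\sum_{i<j}\chi(\alpha_j,\alpha_i)\,.
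\]
\end{lemma}

\begin{proof}
Choose bases of the $S_i$. Let $L\subset R$ be the affine space of block upper triangular representations with diagonal blocks $S_i$. It is preserved by the subgroup $H\subset G$ of block upper triangular elements acting by a scalar on each $S_i$. We have
\[
\dim L=\sum_{i<j}\sum_{u,v}a_{uv}(\alpha_j)_u(\alpha_i)_v\,,\qquad
\dim H=\ell+\sum_{i<j}\sum_u(\alpha_j)_u(\alpha_i)_u\,.
\]
The set in question is the image of $G\times_HL$.
\end{proof}

\begin{theorem}\label{thm_small}
Let $\theta_0$ be planar and let $\theta$ be on the attractor side of $\theta_0$. Assume that there is a $\theta$-stable representation of dimension $\gamma$. Then there is a $\theta_0$-stable representation of dimension $\gamma$, and the morphism $\pi\colon M^\theta\to M^{\theta_0}$ satisfies
\[
R\pi_*\IC_{M^\theta}\simeq\IC_{M^{\theta_0}}\,.
\]
\end{theorem}

\begin{proof}
Set $K=R\pi_*\IC_{M^\theta}$, and let $Z\subset M^{\theta_0}$ be the complement of the stable locus.

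\textbf{Step I:} We bound the stalks of $K$. Let $p\colon F\to M^\theta$ be as in (M3), and set $e=|\gamma|-1$. Over the stable locus we have $R^{2e}p_*\Q=\Q$. By the decomposition theorem, $\IC_{M^\theta}[-d-2e]$ is therefore a direct summand of $Rp_*\Q$.

Let $x\in M^{\theta_0}$ and $F_x=(\pi\circ p)^{-1}(x)$. By proper base change, $H^k(K)_x$ is a direct summand of $H^{k+d+2e}(F_x,\Q)$. Let $R_x$ be the preimage of $x$ in $R^{\theta\text{-ss}}$. Then $\dim F_x\leq\dim R_x+|\gamma|-\dim G$. Hence
\begin{equation}\label{eq_stalk}
H^k(K)_x\neq0\quad\Longrightarrow\quad k\leq2(\dim R_x-\dim G)+2-d\,.
\end{equation}

\textbf{Step II:} We show that for every $k$,
\begin{equation}\label{eq_support}
\dim\{x\in Z\mid H^k(K)_x\neq0\}<-k\,.
\end{equation}
Let $x$ be in this set. Every point of $R_x$ has a Jordan--H\"older filtration with respect to $\theta_0$, whose factors are determined by $x$ up to order. By Lemma \ref{lem_dimension}, some $E\in R_x$ has such a filtration, with stable factors of dimensions $\alpha_1,\dots,\alpha_\ell$, for which
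\begin{equation}\label{eq_fibre}
\dim R_x-\dim G\leq-\ell-\sum_{i<j}\chi(\alpha_j,\alpha_i)\,.
\end{equation}
We have $\ell\geq2$ because $x\in Z$.

Each partial sum $\sigma_j$ is the dimension vector of a subrepresentation of $E$, so $\theta(\sigma_j)\leq0$. If $\theta(\sigma_j)<0$, then $\kappa(\sigma_j)\geq0$ because $\theta$ is on the attractor side. If $\theta(\sigma_j)=0$, then $\sigma_j\in\R\gamma$ and $\kappa(\sigma_j)=0$. By Lemma \ref{lem_area}, the number $A=\sum_{i<j}\langle\alpha_i,\alpha_j\rangle$ is non-negative.

The point $x$ lies in the constructible set $Z_{\boldsymbol\alpha}$ of direct sums of $\theta_0$-stable representations of dimensions $\alpha_1,\dots,\alpha_\ell$. By (M1), $\dim Z_{\boldsymbol\alpha}\leq\sum_i(1-\chi(\alpha_i,\alpha_i))$. Moreover,
\[
\sum_i\chi(\alpha_i,\alpha_i)+2\sum_{i<j}\chi(\alpha_j,\alpha_i)=\chi(\gamma,\gamma)+A=1-d+A\,.
\]
Combining this with \eqref{eq_stalk} and \eqref{eq_fibre}, we obtain
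\[
k+\dim Z_{\boldsymbol\alpha}\leq2-\ell-d-(1-d+A)=1-\ell-A<0\,.
\]
There are finitely many sequences $\boldsymbol\alpha$, so \eqref{eq_support} follows.

\textbf{Step III:} The complex $K$ is Verdier self-dual, and it is a direct sum of shifted simple perverse sheaves $\IC_Y(\mathcal L)[m]$. Suppose that one of these has $Y\subset Z$. By self-duality we may assume that $m\leq0$. Then $H^k(K)$ is non-zero on a dense open subset of $Y$ for $k=-\dim Y-m\geq-\dim Y$. This contradicts \eqref{eq_support}.

Thus no summand of $K$ is supported in $Z$. Since $\IH^0(M^\theta)\neq0$, we have $K\neq0$, and so $Z\neq M^{\theta_0}$. Outside $Z$ the morphism $\pi$ is an isomorphism and $K=\Q[d]$. We conclude that $K\simeq\IC_{M^{\theta_0}}$.
\end{proof}

\section{The maximum principle}\label{sec_max}

\subsection{Proof of Theorem \ref{thm_main}}

Write $\theta\preceq\theta'$ if $\cH^\theta$ is a direct summand of $\cH^{\theta'}$ and if, in case $Q$ is acyclic, $I^{\theta'}-I^\theta$ is of Lefschetz type. This relation is transitive. It has the following two properties.
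\begin{itemize}
\item[(a)] If $\theta$ refines $\theta_0$, then $\theta_0\preceq\theta$.
\item[(b)] If $\theta_0$ is planar and $\theta$ is on its attractor side, then $\cH^\theta\simeq\cH^{\theta_0}$.
\end{itemize}
If there is a $\theta_0$-stable representation, (a) follows from (M2) and Lemma \ref{lem_birational}. If there is none, then $\cH^{\theta_0}=0$, and (a) follows from the hard Lefschetz theorem for $M^\theta$. If there is a $\theta$-stable representation, (b) is Theorem \ref{thm_small}. If there is none, both sides vanish by (M2).

At each non-generic point of the segment of Lemma \ref{lem_canonical}, the nearby points on both sides are on the attractor side. So (b) proves (i).

Let $\theta\in\gamma^\perp$. Nearby generic parameters refine $\theta$, so by (a) we may assume that $\theta$ is generic. Moving it inside its chamber, we may assume that it is as in Lemma \ref{lem_flow}. At each non-generic point $\theta_0$ of the half-line, (b) and (a) give
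\[
\theta_0-\epsilon\kappa\preceq\theta_0\preceq\theta_0+\epsilon\kappa\,.
\]
The half-line ends in a canonical chamber. This proves (ii) and (iii). \qed

\subsection{Proof of Theorem \ref{thm_equality}}

In this section $Q$ is acyclic and $\gamma$ is indivisible. Then $D\cap\R\gamma=\{\gamma\}$. For generic parameters, semistability therefore coincides with stability, and the moduli spaces are smooth and projective.

Let $\theta_0$ be a non-generic point of a half-line as in Lemma \ref{lem_flow}, and set $\theta^\pm=\theta_0\pm\epsilon\kappa$. In the next two statements we assume that both $\theta_0$-stable and strictly $\theta_0$-semistable representations of dimension $\gamma$ exist. We call $\alpha\in D_{\theta_0}$ \emph{stable} if it is the dimension vector of a $\theta_0$-stable representation.

\begin{lemma}\label{lem_two}
The vector $\gamma$ is a sum of two stable vectors.
\end{lemma}

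\begin{proof}
Choose $\theta_0$-stable representations $S_1,\dots,S_\ell$ of total dimension $\gamma$, with $\ell\geq2$ minimal. The numbers $\kappa(\dim S_i)$ are non-zero and have sum zero. Let $A$ be the sum of the $S_i$ for which this number is positive, and $B$ the sum of the others.

If $\Ext^1(B,A)=0$, then every representation of dimension $\gamma$ has a subrepresentation of dimension $\dim B$, by \cite[Theorem 3.3]{Schofield}. This is impossible, because $\gamma$ is stable. So there are summands $S$ of $B$ and $S'$ of $A$, of dimensions $\delta$ and $\delta'$, with $\Ext^1(S,S')\neq0$. As $\Hom(S,S')=0$, we have $\chi(\delta,\delta')<0$. By \eqref{eq_plane}, $\langle\delta',\delta\rangle>0$. Hence $\chi(\delta',\delta)<\chi(\delta,\delta')<0$, and $\Ext^1(S',S)\neq0$ as well.

We claim that $\delta+\delta'$ is stable. The semistable representations of this dimension are dense, and having a subrepresentation of a given dimension is a closed condition. So if none is stable, there is a vector $\alpha\neq0,\delta+\delta'$ with $\theta_0(\alpha)=0$ such that every representation of dimension $\delta+\delta'$ has a subrepresentation of dimension $\alpha$. In a non-split extension $0\to S'\to E\to S\to0$, the only non-zero proper subrepresentation on which $\theta_0$ vanishes is $S'$. So $\alpha=\delta'$. A non-split extension in the other order gives $\alpha=\delta$. As $\delta\neq\delta'$, the claim follows.

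Replacing $S$ and $S'$ by a stable representation of dimension $\delta+\delta'$ lowers $\ell$ by one. By minimality, $\ell=2$.
\end{proof}

\begin{proposition}\label{prop_strict}
We have $I^{\theta^+}(1)>I^{\theta^-}(1)$.
\end{proposition}

\begin{proof}
Write $\gamma=\alpha+\beta$ as in Lemma \ref{lem_two}, with $\kappa(\alpha)<0$. Set $a=-\chi(\beta,\alpha)$ and $b=-\chi(\alpha,\beta)\geq0$. Then $a-b=-\kappa(\alpha)\geq1$.

Let $Z\subset M^{\theta_0}$ be the set of sums $A\oplus B$ of stable representations of dimensions $\alpha$ and $\beta$. It is irreducible, of dimension
\[
2-\chi(\alpha,\alpha)-\chi(\beta,\beta)=d+1-a-b\,.
\]
The union $U$ of $Z$ and the stable locus is open. Indeed, its complement is the image of the closed invariant set of semistable representations having a subrepresentation with dimension vector in $D_{\theta_0}\setminus\{\alpha,\beta,\gamma\}$.

Let $\pi\colon M^{\theta^+}\to M^{\theta_0}$, and write $R\pi_*\Q[d]=\IC_{M^{\theta_0}}\oplus K$. On $U$, the complex $K$ is supported on $Z$. The $\theta^+$-stable representations over a point $A\oplus B$ of $Z$ are exactly the non-split extensions $0\to A\to E\to B\to0$. So the fibre of $\pi$ is the bijective image of $\PP(\Ext^1(B,A))=\PP^{a-1}$. The restriction of $R^{2a-2}\pi_*\Q$ to $Z$ is thus constant of rank one, generated by the $(a-1)$-st power of an ample class.

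Set $k=2a-2-d$. Then $k+\dim Z=a-b-1\geq0$, so $H^k(\IC_{M^{\theta_0}})$ vanishes at the general point of $Z$. Hence $H^k(K)$ is constant of rank one on a dense open subset of $Z$. By the decomposition theorem, a shift of $\IC_{\overline Z}$ is a direct summand of $K$, and so $K$ has non-zero cohomology. We obtain $I^{\theta^+}(1)>I^{\theta_0}(1)=I^{\theta^-}(1)$, where the equality is property (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_equality}]
Both conditions depend only on the chamber of $\theta$, so we may take $\theta$ as in Lemma \ref{lem_flow}.

Assume that every $\theta$-stable representation is $\kappa$-semistable. It is then $(\theta+t\kappa)$-stable for all $t\geq0$. So the non-empty projective variety $M^\theta$ is open in the irreducible variety $M^{\theta+t\kappa}$, and they are equal. For large $t$ this gives $I^\theta=I^\can$.

Conversely, assume that $I^\theta(1)=I^\can(1)$. By properties (a) and (b), the function $t\mapsto I^{\theta+t\kappa}(1)$ is non-decreasing and positive. It is therefore constant, and stable representations exist for all $t\geq0$. By Proposition \ref{prop_strict}, there is no strictly semistable representation for any $t\geq0$. By (M2), the set of stable representations does not depend on $t$. Letting $t\to\infty$, we find that every $\theta$-stable representation is $\kappa$-semistable.
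\end{proof}

\section{The maximum principle for flow polytopes}\label{sec_polytopes}

Let $Q$ be connected and acyclic, and let $\gamma=(1,\dots,1)$. For $\theta\in\gamma^\perp$, the \emph{flow polytope} $P(\theta)$ is the set of non-negative real functions on the arrows whose outflow minus inflow at each vertex $u$ is $\theta_u$. Here $\kappa_u$ is the outdegree of $u$ minus its indegree. We write $f_k$ for the number of $k$-dimensional faces of a polytope. For a simple polytope, we write $h_k$ for its $h$-numbers and set $g_k=h_k-h_{k-1}$.

\begin{corollary}
Let $\theta^\can$ be in a canonical chamber, and let $\theta\in\gamma^\perp$ with $P(\theta)\neq\emptyset$. Then $f_k(P(\theta))\leq f_k(P(\theta^\can))$ for all $k$. If $\theta$ is generic, then also $g_k(P(\theta))\leq g_k(P(\theta^\can))$ for all $k\leq d/2$.
\end{corollary}

\begin{proof}
For generic $\theta$, the polytope $P(\theta)$ is simple and $M^\theta$ is its toric variety \cite{AH}. So $h_k=\dim H^{2k}(M^\theta,\Q)$ \cite[\S4.5]{Fulton}. Theorem \ref{thm_main} gives the inequalities for $g_k$ and for $h_k$. Those for $f_k$ follow from $f_k=\sum_i\binom ikh_i$.

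For arbitrary $\theta$, choose a nearby generic $\theta'$ with $P(\theta')\neq\emptyset$. The normal fan of $P(\theta')$ refines that of $P(\theta)$, and so $f_k(P(\theta))\leq f_k(P(\theta'))$.
\end{proof}

For the complete bipartite quiver with $m$ sources and $n$ sinks, the $P(\theta)$ are the $m\times n$ transportation polytopes. The polytope $P(\kappa)$ is the central one, with all row sums equal to $n$ and all column sums equal to $m$. Its small generic perturbations therefore maximize every face number, and every $g$-number among the generic transportation polytopes. When $\gcd(m,n)=1$, no perturbation is needed.

\end{document}
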